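\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}

\title{The chromatic quasisymmetric function on hypergraphic polytopes distinguishes $r$-uniform hypertrees for $r\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic quasisymmetric function of a hypergraphic polytope enumerates the colorings of a hypergraph in which every edge has exactly one vertex of minimal color. On graphs it is the chromatic symmetric function, so Stanley's tree conjecture asserts that it distinguishes $2$-uniform hypertrees.

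We prove this assertion in every other uniformity: for each $r\geq 3$, every $r$-uniform hypertree is determined by its chromatic quasisymmetric function, even among hyperforests with arbitrary edge sizes. The proof extracts from this function a polynomial of the hypertree rooted at its center, and recovers the hypertree by factoring. The linear functionals needed for the extraction are built from flows in the character group of the Hopf algebra of hyperforests. The case $r=2$ remains open.
\end{abstract}

\section{Introduction}

\subsection*{The tree conjecture}

Stanley \cite{stanley} attached to each graph the generating function of its proper colorings, called the \emph{chromatic symmetric function}, and asked whether it separates non-isomorphic trees. The expected positive answer is known as the \emph{tree conjecture}. It has been verified up to $29$ vertices \cite{heilji} and proved for families such as spiders \cite{mmw} and caterpillars \cite{loebl}. Recently, Orellana and Tomba \cite{tomba} reduced it to proper trees.

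Much more is known once a root is given. Several invariants of rooted trees are complete \cite{gordon,hasebe,loehr,burghart}, because they factor over the branches at the root and the factors are irreducible. The invariant of an unrooted tree has no such factorization. The same obstacle appears in the versions of the conjecture for oriented trees and posets \cite{alexandersson,adm}.

\subsection*{Hypergraphic polytopes}

A \emph{hypergraph} $H$ consists of a finite set $V(H)$ and a family of subsets of size at least two, called \emph{edges}. We write $|H|$ for the number of vertices. The \emph{incidence graph} of $H$ is the bipartite graph that joins each edge to its vertices. We call $H$ a \emph{hypertree} if this graph is a tree, and a \emph{hyperforest} if it is a forest. We call $H$ \emph{$r$-uniform} if all its edges have size $r$.

The \emph{hypergraphic polytope} of $H$ is the Minkowski sum of the coordinate simplices indexed by the edges. Its \emph{chromatic quasisymmetric function} is
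\[
\Psi(H)=\sum_f\ \prod_{v\in V(H)}x_{f(v)},
\]
where $f:V(H)\to\{1,2,\dots\}$ runs over the colorings that attain their minimum exactly once on each edge. These are the positive integral linear functions that are minimized at a single point of the polytope. The invariant goes back to Billera, Jia and Reiner \cite{bjr}, and its Hopf algebraic theory is developed in \cite{aguiar,akt,pesovic}. If $H$ is a graph, then $\Psi(H)$ is its chromatic symmetric function.

Penaguiao \cite{penaguiao} found generators for the kernel of $\Psi$, both on graphs and on hypergraphic polytopes, and proposed the kernel as a way to approach the tree conjecture. In this language, the conjecture says that the kernel contains no difference of two non-isomorphic $2$-uniform hypertrees. Our main result is that this holds when $2$ is replaced by any larger integer.

\begin{thm}[Uniform hypertrees are distinguished]\label{thm:main}
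Let $r\geq 3$ and let $H$ be an $r$-uniform hypertree. If $H'$ is any hyperforest with $\Psi(H')=\Psi(H)$, then $H'$ is isomorphic to $H$.
\end{thm}

There is no restriction on the size, the diameter, the degrees or the symmetries of $H$. The result extends to disconnected hypergraphs.

\begin{cor}[Hyperforests]\label{cor:forest}
Let $F$ be a hyperforest without edges of size two, in which any two edges of the same component have the same size. Then $\Psi(F)$ determines $F$ among all hyperforests.
\end{cor}

The closest earlier work is that of Machacek \cite{machacek}. He studied the same question for the other standard extension of the chromatic symmetric function to hypergraphs, which only forbids monochromatic edges. There the answer is negative: he found two non-isomorphic $3$-uniform hypertrees with the same function. Theorem~\ref{thm:main} shows that the polytopal extension behaves in the opposite way. We do not settle the tree conjecture itself, and Remark~\ref{rem:two} explains where our argument needs $r\geq3$.

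\subsection*{Rooting at the center}

The proof produces a root. From $\Psi(H)$ we first compute a weighted count of the connected vertex sets of $H$, analogous to the subtree polynomial of Martin, Morin and Wagner \cite{mmw}. The sets that contain the center of $H$ contribute a product of irreducible polynomials, and this product determines $H$. The difficulty is to subtract the contribution of all other sets.

For this we use the coproduct. It cuts $H$ into two pieces, one of which retains an edge of size $r-1$. This short edge marks the place of the cut. We show that its effect on the weights can be prescribed at every positive distance, while the weights on $r$-uniform pieces stay fixed. A suitable prescription makes the unwanted terms cancel.

\medskip

Section~\ref{sec:prelim} collects the algebraic tools. Section~\ref{sec:flows} describes conjugation by a character, and how it changes when the character moves. Section~\ref{sec:uniform} constructs the functionals that detect the short edge. Theorem~\ref{thm:main} and Corollary~\ref{cor:forest} are proved in Section~\ref{sec:main}.

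\section{Preliminaries}\label{sec:prelim}

We work over $\RR$, and we identify isomorphic hypergraphs.

\subsection{The Hopf algebra of hyperforests}

For $L\subseteq V(H)$, let $H|_L$ be the hypergraph on $L$ whose edges are the intersections $e\cap L$ of size at least two. Let $H/L$ be the hypergraph on $V(H)\setminus L$ formed by the edges disjoint from $L$. Both operations preserve hyperforests. With disjoint union as product and
\[
\Delta H=\sum_{L\subseteq V(H)}H|_L\otimes H/L
\]
as coproduct, hyperforests span a graded connected Hopf algebra, and $\Psi$ is a morphism of graded Hopf algebras to $QSym$; see \cite{aguiar,penaguiao}. Linear functionals are multiplied by convolution:
\[
(\phi_1*\phi_2)(H)=\sum_L\phi_1(H|_L)\,\phi_2(H/L).
\]
The unit $\epsilon$ of this product is the indicator function of the empty hypergraph.

A \emph{character} is a unital multiplicative functional. Characters form a group under convolution. A functional is \emph{infinitesimal} if it vanishes on the empty hypergraph and on all disconnected hyperforests. Conjugation by a character preserves this property.

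\begin{defin}
A functional is \emph{chromatic} if it vanishes on $\ker\Psi$.
\end{defin}

Since $\ker\Psi$ is a graded Hopf ideal, chromatic functionals are closed under linear combinations, convolution, inversion of characters and passage to homogeneous components. The basic example is the character $\sigma$ that equals $1$ on edgeless hypergraphs and $0$ on all others. It is the value of $\Psi$ at $(1,0,0,\dots)$.

For $k\geq1$, let $\xi_k(H)=1$ if $H$ is a hypertree with $k$ vertices, and let $\xi_k(H)=0$ for every other hyperforest. The next lemma adapts to hyperforests the functional that detects posets with a unique minimal element \cite{alexandersson,liu}.

\begin{lm}\label{lm:xi}
The infinitesimal functionals $\xi_k$ are chromatic.
\end{lm}

\begin{proof}
An \emph{orientation} of $H$ chooses one vertex in each edge. A \emph{source} is a vertex that is chosen in every edge containing it. Put
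\[
\sigma_u(H)=u^{|H|}\sigma(H),\qquad \tau(H)=(-1)^{|H|}\prod_e|e|.
\]
A set $L$ that meets each edge at most once, together with an orientation of $H/L$, is the same as an orientation of $H$ together with a set $L$ of sources. Hence
\begin{equation}\label{eq:sources}
(\sigma_u*\tau)(H)=(-1)^{|H|}\sum_{O}(1-u)^{\operatorname{src}(O)},
\end{equation}
where $O$ runs over the orientations of $H$ and $\operatorname{src}(O)$ is the number of sources.

If $H$ has $c$ components, then $\sum_e(|e|-1)=|H|-c$. Every vertex that is not a source is unchosen in some edge, so $\operatorname{src}(O)\geq c$. If $v$ is the only source, then $c=1$ and each other vertex is unchosen exactly once. Working outwards from $v$, we see that each edge chooses its vertex nearest to $v$. A hypertree therefore has exactly $|H|$ orientations with one source.

Setting $u=1$ in \eqref{eq:sources} gives $\tau=\sigma^{-1}$, so $\tau$ is chromatic. Differentiating at $u=1$ shows that $\sum_k(-1)^{k-1}k\,\xi_k$ is chromatic, and so are its homogeneous components.
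\end{proof}

\subsection{Rooted hypertrees and bundles}

Let $B_1,\dots,B_k$ be disjoint rooted hypertrees. The \emph{bundle} $E=\langle B_1,\dots,B_k\rangle$ is the hypertree obtained by adding the set of their roots as an edge. This set is the \emph{base} of $E$. If $k=1$, no edge is added.

An incidence $v\in e$ splits a hypertree into two parts. Let $B_{v,e}$ be the component of $v$ after the edge $e$ is deleted, rooted at $v$. The remaining vertices carry the bundle
\[
E_{v,e}=\langle B_{w,e}: w\in e\setminus\{v\}\rangle .
\]
We call $E_{v,e}$ a bundle \emph{at} $v$. A rooted hypertree is determined by the multiset of bundles at its root.

\begin{lm}\label{lm:cut}
If $\zeta_1,\zeta_2$ are infinitesimal and $H$ is a hypertree, then
\[
(\zeta_1*\zeta_2)(H)=\sum_{v\in e}\zeta_1(E_{v,e})\,\zeta_2(B_{v,e}),
\]
where the sum runs over all incidences of $H$.
\end{lm}

\begin{proof}
A set $L$ contributes only if $H|_L$ and $H/L$ are both hypertrees. Suppose that $H/L$ is a hypertree, with vertex set $U$. By acyclicity, an edge not contained in $U$ meets $U$ at most once, and the edges that meet $U$ exactly once correspond bijectively to the components of $H|_L$. So there must be a single such edge $e$. If $e\cap U=\{v\}$, then $H|_L=E_{v,e}$ and $H/L=B_{v,e}$. Conversely, each incidence gives one such set $L$.
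\end{proof}

\subsection{A complete invariant of rooted hypertrees}

From now on we fix $r\geq3$ and put $m=r-1\geq2$. A rooted hypertree is \emph{regular} if it is $r$-uniform. A bundle is \emph{regular} if it consists of $m$ regular rooted hypertrees. In an $r$-uniform hypertree, all $B_{v,e}$ and $E_{v,e}$ are regular. Note that a regular bundle is not $r$-uniform, as its base has only $r-1$ vertices.

For regular $B$ and regular $E=\langle B_1,\dots,B_m\rangle$, define polynomials in $\mathbb Z[\alpha,\mu,y]$ recursively by
\begin{equation}\label{eq:RP}
R_B=y\prod_{E\text{ at the root of }B}P_E,\qquad
P_E=\prod_{j=1}^m(\alpha+R_{B_j})-\alpha^m+\mu .
\end{equation}
The following use of Eisenstein's criterion is the standard one for rooted trees; compare \cite{loehr,burghart}. The particular substitution is chosen for the case $r=3$ of Theorem~\ref{thm:main}.

\begin{lm}\label{lm:eis}
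Substitute $\alpha=z-z^{-1}$ and $\mu=z^2-1$. Then the polynomials $\alpha+R_B$ and $P_E$ are monic and irreducible in $\mathbb Q(z)[y]$. Moreover, $R_B$ determines $B$, and $P_E$ determines $E$.
\end{lm}

\begin{proof}
Both $\alpha$ and $\mu$ have a simple zero at $z=1$. By induction, $\alpha+R_B$ and $P_E$ are monic of degrees $|B|$ and $|E|$, and they become powers of $y$ at $z=1$. Their constant terms are $\alpha$ and $\mu$. So they are Eisenstein polynomials at $z-1$.

By unique factorization, $R_B/y$ determines the multiset of the $P_E$ at the root, and $P_E+\alpha^m-\mu$ determines the multiset of the $R_{B_j}$. The second claim follows by induction.
\end{proof}

\section{Conjugation by characters}\label{sec:flows}

In this section the edges may have any size.

\subsection{A sum over connected sets}

Fix a character $\chi$. For a bundle $E=\langle B_1,\dots,B_k\rangle$ with base $e$ and for a rooted hypertree $B$, set
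\[
b(E)=\sum_{L\cap e=\emptyset}\chi(E|_L)\,\chi^{-1}(E/L),\qquad
a(B)=b(\langle B\rangle),\qquad
M(E)=\prod_ja(B_j)-b(E).
\]
Define polynomials in $y$ by
\begin{equation}\label{eq:RPchi}
R^\chi_B=y\prod_{E\text{ at the root of }B}P^\chi_E,\qquad
P^\chi_E=\prod_j\bigl(a(B_j)+R^\chi_{B_j}\bigr)-b(E).
\end{equation}
For a hypertree $H$, put
\[
G^\chi_H=\sum_{k\geq1}y^k\,(\chi*\xi_k*\chi^{-1})(H).
\]
A set $S\subseteq V(H)$ is \emph{connected} if $H|_S$ is a hypertree.

\begin{lm}\label{lm:conj}
We have $G^\chi_H=\sum_Sy^{|S|}W(S)$, where $S$ runs over the connected sets and
\[
W(S)=\prod_{e\,:\,e\cap S=\{v\}}M(E_{v,e})\ \cdot\prod_{e\,:\,|e\cap S|\geq2}\ \prod_{w\in e\setminus S}a(B_{w,e}).
\]
If $H=B$ is rooted, then the sets containing the root contribute $R^\chi_B$.
\end{lm}

\begin{proof}
The convolution is a sum over the decompositions $V(H)=L\sqcup S\sqcup U$ for which $(H/L)|_S$ is a hypertree, with weight $\chi(H|_L)\chi^{-1}(H/(L\cup S))$. Deleting an edge disconnects a hypertree. So the condition says that $S$ is connected and that $L$ avoids every edge with at least two vertices in $S$.

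Fix a connected set $S$. Each edge $e$ that meets both $S$ and its complement gives a bundle $E=\langle B_{w,e}:w\in e\setminus S\rangle$. These bundles partition $V(H)\setminus S$, and the sum over $L$ factors over them.

The edge $e$ never belongs to $H/(L\cup S)$. Hence the choices of $L\cap V(E)$ that avoid $e$ contribute $\prod_wa(B_{w,e})$. The other choices are allowed only if $|e\cap S|=1$, and then they contribute
\[
\sum_{L\subseteq V(E),\ L\cap e\neq\emptyset}\chi(E|_L)\chi^{-1}(E/L)=\epsilon(E)-b(E)=-b(E).
\]
This gives $W(S)$.

For the last claim we use induction. Suppose that $S$ contains the root, and let $E=\langle B_1,\dots,B_k\rangle$ be a bundle at the root. The case where $S$ misses $E$ contributes $M(E)$. The other cases contribute $\prod_j(a(B_j)+R^\chi_{B_j})-\prod_ja(B_j)$. The total is $P^\chi_E$.
\end{proof}

\subsection{Flows of characters}

A \emph{control} is a family of linear maps $\psi=\psi_t:\RR[y]\to\RR$, for $t$ in an interval $[0,t_1]$, such that each $\psi_t(y^k)$ is piecewise continuous. It defines functionals $\chi=\chi_t$ by
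\[
\dot\chi=\chi*\xi_\psi,\qquad\chi_0=\epsilon,\qquad\text{where }\xi_\psi=\sum_{k\geq1}\psi(y^k)\,\xi_k
\]
and a dot denotes $d/dt$. In each degree, $\chi_t$ is a finite sum of iterated integrals of convolution products of the $\xi_k$. Thus $\chi_t$ is chromatic, by Lemma~\ref{lm:xi}. It is also a character: as $\xi_\psi$ is infinitesimal, the functions $\chi_t(F\sqcup F')$ and $\chi_t(F)\chi_t(F')$ solve the same linear system with the same initial values.

\begin{lm}\label{lm:flow}
Along a control, all $a(B)$ and $b(E)$ vanish at $t=0$, and
\[
\dot a(B)=-\psi(R^\chi_B),\qquad
\dot b(E)=-\psi\Bigl(\prod_j\bigl(a(B_j)+R^\chi_{B_j}\bigr)-\prod_ja(B_j)\Bigr)=-\psi\bigl(P^\chi_E-M(E)\bigr).
\]
\end{lm}

\begin{proof}
The initial values are clear, and the first equation is the case $k=1$ of the second. The derivative of $\chi^{-1}$ is $-\xi_\psi*\chi^{-1}$. So $\dot b(E)$ is a difference of two partial sums of $(\chi*\xi_\psi*\chi^{-1})(E)$ over decompositions $L\sqcup S\sqcup U$. In the first sum $L\cup S$ avoids the base, and in the second sum $L$ avoids the base.

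What remains is minus the sum over the decompositions in which $L$ avoids the base and $S$ meets it. The base then occurs neither in $E|_L$ nor in $E/(L\cup S)$, so the weights factor over the $B_j$. Record $|S|$ by a power of $y$. A hypertree $B_j$ missed by $S$ contributes $a(B_j)$. If $S$ meets $B_j$, then it contains the root of $B_j$, and the contribution is $R^\chi_{B_j}$ by Lemma~\ref{lm:conj}. At least one $B_j$ is met, which gives the formula.
\end{proof}

\section{Characters adapted to uniform hypertrees}\label{sec:uniform}

\subsection{Constant weights on regular pieces}

Let $\Omega=\{(\alpha,\kappa)\in\RR^2:\kappa>|\alpha|^m\}$. For a point of $\Omega$, write
\[
\eta=\alpha+y,\qquad \mu=\alpha^m-\kappa+1.
\]
Congruences in this section are modulo the polynomial $\eta^m-\kappa\in\RR[y]$. A linear map $\psi$ that vanishes on the multiples of this polynomial is freely specified by the $m$ numbers $u_j=\psi(\eta^j)$, for $0\leq j<m$.

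\begin{defin}
A control is \emph{admissible} if it comes with a piecewise smooth path $(\alpha,\kappa)$ in $\Omega$, starting at $(0,1)$, such that $\psi$ vanishes on the multiples of $\eta^m-\kappa$ at all times and
\begin{equation}\label{eq:base}
\dot\alpha=-\psi(y)=\alpha u_0-u_1,\qquad \dot\kappa=(\alpha^m-\kappa)\,u_0.
\end{equation}
\end{defin}

Since $m\geq2$, we can solve \eqref{eq:base} for $u_0$ and $u_1$. So every piecewise smooth path in $\Omega$ starting at $(0,1)$ carries admissible controls, and $u_2,\dots,u_{m-1}$ may be chosen freely.

\begin{lm}\label{lm:regular}
Along an admissible control, all regular $B$ and $E$ satisfy
\[
a(B)=\alpha,\qquad b(E)=\kappa-1,\qquad M(E)=\mu,\qquad R^\chi_B\equiv y,\qquad P^\chi_E\equiv1.
\]
In particular, $R^\chi_B$ and $P^\chi_E$ are the polynomials $R_B$ and $P_E$ of \eqref{eq:RP}.
\end{lm}

\begin{proof}
We use induction along \eqref{eq:RPchi}, together with Lemma~\ref{lm:flow}. If the claim holds for the bundles at the root of $B$, then $R^\chi_B\equiv y$, so $\dot a(B)=-\psi(y)=\dot\alpha$. If it holds for the $m$ rooted hypertrees that form $E$, then $\dot b(E)=-\psi(\eta^m-\alpha^m)=\dot\kappa$. Hence $b(E)=\kappa-1$, and $P^\chi_E\equiv\eta^m-\kappa+1\equiv1$.
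\end{proof}

For a regular bundle $E=\langle B_1,\dots,B_m\rangle$, define
\[
Q_E=\prod_j(\alpha+R_{B_j})-\alpha^m-\alpha^{m-1}\sum_jR_{B_j},\qquad
\Phi_E=\mu\sum_jR_{B_j}+\alpha\,Q_E.
\]
For an edge $f$ of a regular rooted hypertree $B$, let $E_f=E_{v,f}$, where $v$ is the vertex of $f$ nearest to the root.

If a connected set $S$ avoids the root, then its vertices nearest to the root lie in the base of a single $E_f$. The sets with one such vertex contribute the first term of $\Phi_{E_f}$ to the sum in Lemma~\ref{lm:conj}, and the sets with several contribute the second. Therefore, along an admissible control, $G_B^\chi$ equals
\begin{equation}\label{eq:G}
G_B:=R_B+\sum_{f}\Phi_{E_f},
\end{equation}
where $f$ runs over the edges of $B$. This is a polynomial in $\alpha,\mu,y$ that does not depend on the choice of the root.

\subsection{The effect of a short edge}

The weights of regular pieces depend only on the endpoint $(\alpha,\kappa)$ of the control. We now show that the weights of pieces containing a short edge remember much more.

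\begin{defin}[Depth of a short edge]
A bundle has \emph{depth} $0$ if it consists of $m-1$ regular rooted hypertrees. A rooted hypertree has depth $d$ if one bundle at its root has depth $d$ and the others are regular. A bundle has depth $d+1$ if it consists of one rooted hypertree of depth $d$ and $m-1$ regular ones.
\end{defin}

Let $s$ be a formal variable and put $D=1-\kappa s$. We apply $\psi$ to power series in $s$ coefficientwise.

\begin{lm}\label{lm:defect}
Along an admissible control, $a(B)$ has a common value $a_d$ on the rooted hypertrees of depth $d$, and $M(E)$ has a common value $M_d$ on the bundles of depth $d$. These values satisfy
\begin{equation}\label{eq:aM}
a_0=\alpha M_0-\mu,\qquad a_d=(1-\mu)a_{d-1}+\alpha M_d\quad(d\geq1).
\end{equation}
Furthermore,
\begin{equation}\label{eq:MZ}
\sum_{d\geq0}M_ds^d=\frac{\alpha^{m-1}(1-s)}{D}-(D+\alpha^ms)\,Z,
\end{equation}
where $Z\in\RR[[s]]$ vanishes at $t=0$ and
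\begin{equation}\label{eq:Z}
\dot Z=\frac{1-s}{D^2}\;\psi\left(\alpha^{m-1}-\frac{\eta^{m-1}}{D+s\alpha\eta^{m-1}}\right).
\end{equation}
\end{lm}

\begin{proof}
Put $a_{-1}=1$ and $P_{-1}=0$. We apply Lemmas~\ref{lm:flow} and~\ref{lm:regular}, and use induction on $d$. We find that all bundles of depth $d$ have the same value $b(E)=b_d$ and the same residue $P^\chi_E\equiv P_d$. All rooted hypertrees of depth $d$ then have $R^\chi_B\equiv yP_d$ and the same value $a(B)=a_d$. These quantities are governed by
\begin{gather*}
P_d+b_d\equiv\eta^{m-1}(a_{d-1}+yP_{d-1}),\qquad M_d+b_d=\alpha^{m-1}a_{d-1},\\
\dot b_d=-\psi(P_d-M_d),\qquad \dot a_d=-\psi(yP_d).
\end{gather*}

Let $\ba=\sum_{d\geq0}a_{d-1}s^d$, and let $\bb,\bP,\bM$ be the generating series of $b_d,P_d,M_d$ for $d\geq0$. Since $y\eta^{m-1}\equiv\kappa-\alpha\eta^{m-1}$, the equations become
\begin{gather}
(D+s\alpha\eta^{m-1})\bP\equiv\eta^{m-1}\ba-\bb,\qquad \bM=\alpha^{m-1}\ba-\bb,\label{eq:gf}\\
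\dot\bb=-\psi(\bP-\bM),\qquad\dot\ba=-s\,\psi(y\bP).\label{eq:gfdot}
\end{gather}
By \eqref{eq:base} we have $\dot D=s\,\psi(\kappa-\alpha^m)$ and $\dot\alpha=-\psi(y)$. Hence
\begin{align*}
\frac{d}{dt}(D\ba+\alpha s\bb)
&=s\,\psi\bigl((\kappa-\alpha^m)\ba-Dy\bP-y\bb-\alpha(\bP+\bb-\alpha^{m-1}\ba)\bigr)\\
&=s\,\psi\bigl(\kappa\ba-\eta\bb-(Dy+\alpha)\bP\bigr).
\end{align*}
Now $Dy+\alpha\equiv\eta(D+s\alpha\eta^{m-1})$. Multiplying the congruence in \eqref{eq:gf} by $\eta$ therefore shows that this derivative is zero. Comparing with $t=0$, we obtain the conservation law
\begin{equation}\label{eq:cons}
D\ba+\alpha s\bb=1-s.
\end{equation}
As $D+\alpha^ms=1-(1-\mu)s$, it can be rewritten as $(1-(1-\mu)s)\ba-\alpha s\bM=1-s$. Its coefficients are the relations \eqref{eq:aM}.

Set $Z=\bb/D$. Then \eqref{eq:cons} gives $\ba=(1-s)/D-\alpha sZ$. Substituting in \eqref{eq:gf}, we get \eqref{eq:MZ} and
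\[
\bP\equiv\frac{(1-s)\,\eta^{m-1}}{D\,(D+s\alpha\eta^{m-1})}-Z.
\]
Consequently
\[
\bP-\bM\equiv\frac{1-s}{D}\left(\frac{\eta^{m-1}}{D+s\alpha\eta^{m-1}}-\alpha^{m-1}\right)-s(\kappa-\alpha^m)Z.
\]
By \eqref{eq:gfdot} we have $\dot DZ+D\dot Z=-\psi(\bP-\bM)$. The terms containing $Z$ cancel, and \eqref{eq:Z} remains.
\end{proof}

The next proposition uses a familiar device from control theory: a closed loop returns $(\alpha,\kappa)$ to its starting point, but moves $Z$.

\begin{prop}[Prescribing the effect of a short edge]\label{prop:hull}
Fix $(\alpha,\kappa)\in\Omega$ and $n\geq0$. Consider the vectors $(M_0,\dots,M_n)$ produced by the admissible controls that end at $(\alpha,\kappa)$. Their affine hull is $\RR^{n+1}$ if $m\geq3$, and it is the hyperplane $M_0=0$ if $m=2$.
\end{prop}

\begin{proof}
If $m=2$, then a bundle of depth $0$ has the form $\langle B\rangle$, so $M_0=a(B)-b(\langle B\rangle)=0$.

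Call an admissible control \emph{closed} if it ends at $(0,1)$. The right-hand side of \eqref{eq:Z} does not involve $Z$. So running a closed control before a given control adds its increment to the final value of $Z$. The factor $D+\alpha^ms$ in \eqref{eq:MZ} is invertible in $\RR[[s]]$. It therefore suffices to show that, modulo $s^{n+1}$, the span of the increments of closed controls contains $\RR[[s]]$ if $m\geq3$, and contains $s\,\RR[[s]]$ if $m=2$.

Choose $\kappa_0>0$. We move along the line $\alpha=0$ from $(0,1)$ to $(0,\kappa_0)$, perform a loop based there, and retrace the line. On the line we take $u_j=0$ for $j\geq2$. The outward and return contributions to $Z$ then cancel, and only the loop matters.

\emph{Case $m\geq3$.} For one unit of time, take $u_{m-1}=1$ and all other $u_j=0$. By \eqref{eq:base} the point $(0,\kappa_0)$ does not move. By \eqref{eq:Z} the increment is
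\begin{equation}\label{eq:inc3}
-\frac{1-s}{(1-\kappa_0s)^3}.
\end{equation}

\emph{Case $m=2$.} Here the path determines the control, through $u_0=\dot\kappa/(\alpha^2-\kappa)$ and $u_1=\alpha u_0-\dot\alpha$. Modulo $\eta^2-\kappa$ we have
\[
\frac{\eta}{D+s\alpha\eta}\equiv\frac{D\eta-s\alpha\kappa}{D^2-s^2\alpha^2\kappa},
\qquad\text{so}\qquad
\dot Z=\frac{1-s}{D^2}\left(\alpha u_0-\frac{Du_1-s\alpha\kappa u_0}{D^2-s^2\alpha^2\kappa}\right).
\]
Thus the increment of $Z$ is the integral of a $1$-form $\omega$ on $\Omega$, whose coefficients in $s$ are smooth. Expanding in $\alpha$ and using $D^2-D+\kappa s=\kappa^2s^2$, we find
\[
\omega=(1-s)\left(\frac{d\alpha}{D^3}-\frac{\alpha\kappa s^2}{D^4}\,d\kappa\right)+O(\alpha^2).
\]
The coefficient of $d\kappa\wedge d\alpha$ in $d\omega$ at $(0,\kappa_0)$ is therefore
\begin{equation}\label{eq:inc2}
s(1-s)\,\frac{3+\kappa_0s}{(1-\kappa_0s)^4}.
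\end{equation}
By Green's theorem, this is a limit of increments around small squares with a corner at $(0,\kappa_0)$, divided by their areas. Modulo $s^{n+1}$ the span of the increments is finite-dimensional, hence closed, so it contains \eqref{eq:inc2}.

All Taylor coefficients of $1/(1-x)^3$ and of $(3+x)/(1-x)^4$ are positive. If $F$ is a series with no zero coefficient, then the series $F(\kappa_0s)$ with $\kappa_0>0$ span $\RR[[s]]$ modulo $s^{n+1}$, by the Vandermonde determinant. Applying this to \eqref{eq:inc3} and \eqref{eq:inc2} finishes both cases.
\end{proof}

\subsection{A rooted functional on bundles}

The polynomial $\Phi_E$ is defined in terms of the base of $E$. We now show that, up to a correction term, it can be read linearly from $\Psi(E)$.

\begin{prop}\label{prop:zeta}
Fix $n\geq1$, a real number $y$, and $(\alpha,\kappa)\in\Omega$ with $\alpha\neq0$. Let $\theta$ be any real number if $m\geq3$, and let $\theta=-\mu$ if $m=2$. Then there is a chromatic infinitesimal functional $\zeta$ such that
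\[
\zeta(E)=\Phi_E+\theta\sum_{j=1}^mG_{B_j}
\]
for every regular bundle $E=\langle B_1,\dots,B_m\rangle$ with at most $n$ vertices.
\end{prop}

\begin{proof}
Let $\chi$ come from an admissible control that ends at $(\alpha,\kappa)$. We evaluate $G^\chi_E$ by Lemma~\ref{lm:conj}, sorting the connected sets by their vertices nearest to the base.

The sets that meet the base at least twice contribute $Q_E$. Seen from one of its vertices, the base carries a bundle of depth $0$. So the sets that meet the base once contribute $M_0\sum_jR_{B_j}$.

Now let $f$ be an edge of some $B_j$, let $v$ be its vertex nearest to the base, and let $d(f)$ be the number of edges between $v$ and the root of $B_j$. Inside $E$, the rooted hypertree $B_{v,f}$ has depth $d(f)$. For $w\in f\setminus\{v\}$, the bundle $E_{w,f}$ has depth $d(f)+1$, while $B_{w,f}$ is regular. Hence
\begin{equation}\label{eq:GE}
G^\chi_E=Q_E+M_0\sum_jR_{B_j}+\sum_f\Bigl(M_{d(f)+1}\sum_{w\in f\setminus\{v\}}R_{B_{w,f}}+a_{d(f)}\,Q_{E_f}\Bigr).
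\end{equation}

By \eqref{eq:aM}, the right-hand side is an affine function of $(M_0,\dots,M_n)$ whose coefficients do not depend on the control. By Proposition~\ref{prop:hull}, the vector
\[
M_0=\frac{\theta+\mu}{\alpha},\qquad M_1=\dots=M_n=\frac{\theta\mu}{\alpha}
\]
is an affine combination, with some coefficients $c_i$, of the vectors of finitely many such characters $\chi_i$. For this vector, \eqref{eq:aM} gives $a_d=\theta$ for all $d\leq n$. The functional
\[
\zeta=\alpha\sum_ic_i\sum_{k\geq1}y^k\,\chi_i*\xi_k*\chi_i^{-1}
\]
is chromatic and infinitesimal. By \eqref{eq:GE} and \eqref{eq:G},
\[
\zeta(E)=\alpha Q_E+(\theta+\mu)\sum_jR_{B_j}+\theta\sum_f\Phi_{E_f}=\Phi_E+\theta\sum_jG_{B_j}.\qedhere
\]
\end{proof}

\section{Main theorem on hypertrees}\label{sec:main}

\subsection{Uniformity and the center}

By Lemmas~\ref{lm:xi} and~\ref{lm:cut}, the function $\Psi(H)$ of a hypertree with $n$ vertices determines the numbers
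\begin{equation}\label{eq:count}
(\xi_k*\xi_{n-k})(H)=\#\{\text{incidences }v\in e\text{ with }|E_{v,e}|=k\}.
\end{equation}

\begin{lm}\label{lm:recognize}
Let $H$ be an $r$-uniform hypertree with $n$ vertices, and let $H'$ be a hyperforest with $\Psi(H')=\Psi(H)$. Then $H'$ is also an $r$-uniform hypertree with $n$ vertices.
\end{lm}

\begin{proof}
We have $\xi_n(H')=\xi_n(H)=1$, so $H'$ is a hypertree with $n$ vertices. In $H$, every $|E_{v,e}|$ is divisible by $m$, and $n\equiv1\pmod m$. By \eqref{eq:count} the same holds in $H'$. So in $H'$ every $|B_{w,e}|$ is congruent to $1$, and $|e|-1\equiv|E_{v,e}|\equiv0\pmod m$. Thus all edges of $H'$ have size at least $r$.

By \eqref{eq:count}, the two hypertrees have the same number $\sum_e|e|$ of incidences. This number is $n-1$ plus the number of edges, so they also have the same number of edges. Hence all edges of $H'$ have size exactly $r$.
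\end{proof}

We now define the analogue of the centroid, whose use for chromatic symmetric functions of trees goes back at least to \cite{orellana}. Let $H$ be an $r$-uniform hypertree with $n$ vertices. Call $E_{v,e}$ \emph{small} if $|E_{v,e}|\leq n/2$, and call $B_{v,e}$ \emph{small} if $|B_{v,e}|<n/2$. For each incidence, exactly one of the two is small. Direct the incidence from $e$ to $v$ in the first case, and from $v$ to $e$ in the second.

A vertex has at most one outgoing arc, since the bundles at it are disjoint. An edge $e$ also has at most one, since the hypertrees $B_{w,e}$ are disjoint and there are at least three of them. The incidence tree therefore has a unique sink, and all arcs point towards it. We call this vertex or edge the \emph{center} of $H$.

Each edge $f$ other than the center gives exactly one small bundle, which we denote by $E_f$. Each vertex $w$ other than the center gives exactly one small rooted hypertree, which we denote by $B_w$. In particular, the center is a vertex if and only if there are $(n-1)/m$ small bundles. By \eqref{eq:count}, this is decided by $\Psi(H)$.

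\subsection{Reconstruction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=|H|$. By the previous subsection, $H'$ is an $r$-uniform hypertree with $n$ vertices, and the centers of $H$ and $H'$ are both vertices or both edges.

Fix $y,\alpha,\kappa,\theta$ and $\zeta$ as in Proposition~\ref{prop:zeta}. Let $\chi$ come from an admissible control that ends at $(\alpha,\kappa)$, and put $\gamma=\sum_ky^k\chi*\xi_k*\chi^{-1}$. This functional is chromatic and infinitesimal, and its value on an $r$-uniform hypertree $B$ is $G_B$. In particular $G_H=G_{H'}$.

The number
\[
X_\theta=\sum_{1\leq k\leq n/2}(\zeta*\xi_{n-k})(H)-\theta\sum_{1\leq k<n/2}(\xi_{n-k}*\gamma)(H)
\]
is the value of a chromatic functional, so it too is the same for $H$ and $H'$. Let $\Phi$ be the sum of $\Phi_{E_f}$ over all small bundles. By Lemma~\ref{lm:cut} and Proposition~\ref{prop:zeta},
\begin{equation}\label{eq:X}
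X_\theta=\Phi+\theta\sum_{f\neq\text{center}}\ \sum_{w\in\text{base of }E_f}G_{B_w}-\theta\sum_{w\neq\text{center}}G_{B_w}.
\end{equation}

The equalities that we now derive between $H$ and $H'$ are polynomial in $\alpha,\mu,y$. They hold on a non-empty open subset of $\RR^3$, and hence identically. So we may apply the substitution of Lemma~\ref{lm:eis} to them.

\medskip
\emph{The center is a vertex.} Root $H$ at its center. Every other vertex lies in the base of exactly one small bundle. The two sums in \eqref{eq:X} cancel, and $X_\theta=\Phi$. By \eqref{eq:G},
\[
R_H=G_H-X_\theta.
\]
Therefore $R_H=R_{H'}$, and Lemma~\ref{lm:eis} gives $H\cong H'$.

\medskip
\emph{The center is an edge.} Write $H=\langle B_1,\dots,B_r\rangle$, with the center as base, and put
\[
\Pi=\prod_{i=1}^r(\alpha+R_{B_i}),\qquad\Sigma=\sum_{i=1}^rR_{B_i}.
\]
Only the vertices of the center survive the cancellation in \eqref{eq:X}. By \eqref{eq:G} we have $\sum_iG_{B_i}=\Sigma+\Phi$, so
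\[
X_\theta=(1-\theta)\Phi-\theta\,\Sigma.
\]
Next, sort the connected sets of $H$ according to whether they meet the center at least twice, once, or not at all. Lemma~\ref{lm:conj} gives
\[
G_H=(\Pi-\alpha^r-\alpha^m\Sigma)+\mu\Sigma+\Phi.
\]
Eliminating $\Phi$, we conclude that
\begin{equation}\label{eq:final}
(1-\theta)(G_H+\alpha^r)-X_\theta=(1-\theta)\,\Pi+\bigl((1-\theta)(\mu-\alpha^m)+\theta\bigr)\Sigma
\end{equation}
is the same for $H$ and $H'$.

If $m\geq3$, then $\theta=1$ shows that $\Sigma$ is the same for both, and $\theta=0$ then shows that $\Pi$ is the same. If $m=2$, then $\theta=-\mu$, and \eqref{eq:final} becomes
\[
(1+\mu)\,\Pi+\bigl(\mu^2-(1+\mu)\alpha^2\bigr)\Sigma.
\]
Under the substitution $\alpha=z-z^{-1}$, $\mu=z^2-1$, the coefficient of $\Sigma$ vanishes, and we are left with $z^2\,\Pi$.

In both cases, $H$ and $H'$ have the same polynomial $\Pi\in\mathbb Q(z)[y]$. By Lemma~\ref{lm:eis}, its monic irreducible factors are the $\alpha+R_{B_i}$, and they determine the multiset $\{B_1,\dots,B_r\}$. Hence $H\cong H'$.
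\end{proof}

The passage to hyperforests follows the irreducibility argument of Liu and Weselcouch \cite{liu} for connected posets.

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
Let $\operatorname{ev}_u$ be the character of $QSym$ given by evaluation at $(u,0,0,\dots)$. The characters $\operatorname{ev}_u*\operatorname{ev}_1^{-1}$ equal the counit at $u=1$. So their derivative at $u=1$ vanishes on every product of two homogeneous elements of positive degree. If $H$ is a hypertree, then by \eqref{eq:sources} this derivative takes the non-zero value $(-1)^{|H|-1}|H|$ on $\Psi(H)$. Factors of a homogeneous element are homogeneous, so $\Psi(H)$ is irreducible.

Over a field of characteristic zero, $QSym$ is a polynomial ring \cite{malvenuto}, and hence has unique factorization. So if $F'$ is a hyperforest with $\Psi(F')=\Psi(F)$, the components of $F$ and $F'$ can be matched so that their functions are proportional. These functions are in fact equal, since the coefficient of $x_1\cdots x_n$ is $n!$ for every hypergraph with $n$ vertices. Theorem~\ref{thm:main} now applies to each matched pair.
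\end{proof}

\begin{rem}[The remaining cases]\label{rem:two}
For $r=2$, a regular bundle has a single root, so nothing marks the place where a tree was cut. Moreover $M(\langle B\rangle)=0$ for every character. This forces $\mu=0$, and then \eqref{eq:RP} gives only $R_B=y^{|B|}$. Our method thus says nothing about the original tree conjecture.

For hypertrees with several edge sizes, the proof of Lemma~\ref{lm:regular} would require the control to vanish on one ideal for each size. We do not know whether $\Psi$ distinguishes all hypertrees without edges of size two.
\end{rem}

\begin{thebibliography}{99}

\bibitem{aguiar} M. Aguiar and F. Ardila, \emph{Hopf monoids and generalized permutahedra}, arXiv:1709.07504.

\bibitem{alexandersson} P. Alexandersson and R. Sulzgruber, \emph{$P$-partitions and $p$-positivity}, arXiv:1807.02460.

\bibitem{adm} J.-C. Aval, K. Djenabou and P. R. W. McNamara, \emph{Quasisymmetric functions distinguishing trees}, arXiv:2201.11763.

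\bibitem{akt} J.-C. Aval, T. Karaboghossian and A. Tanasa, \emph{The Hopf monoid of hypergraphs and its sub-monoids: basic invariant and reciprocity theorem}, arXiv:1806.08546.

\bibitem{bjr} L. J. Billera, N. Jia and V. Reiner, \emph{A quasisymmetric function for matroids}, arXiv:math/0606646.

\bibitem{burghart} F. Burghart, \emph{Polynomial invariants for rooted trees related to their random destruction}, arXiv:2302.08394.

\bibitem{gordon} G. Gordon and E. McMahon, \emph{A greedoid polynomial which distinguishes rooted arborescences}, Proc. Amer. Math. Soc. 107 (1989), 287--298.

\bibitem{hasebe} T. Hasebe and S. Tsujie, \emph{Order quasisymmetric functions distinguish rooted trees}, arXiv:1610.03908.

\bibitem{heilji} S. Heil and C. Ji, \emph{On an algorithm for comparing the chromatic symmetric functions of trees}, arXiv:1801.07363.

\bibitem{liu} R. I. Liu and M. Weselcouch, \emph{$P$-partitions and quasisymmetric power sums}, Int. Math. Res. Not. (2021).

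\bibitem{loebl} M. Loebl and J.-S. Sereni, \emph{Isomorphism of weighted trees and Stanley's conjecture for caterpillars}, arXiv:1405.4132.

\bibitem{loehr} N. A. Loehr and G. S. Warrington, \emph{A rooted variant of Stanley's chromatic symmetric function}, arXiv:2206.05392.

\bibitem{machacek} J. Machacek, \emph{Plurigraph coloring and scheduling problems}, arXiv:1611.09469.

\bibitem{malvenuto} C. Malvenuto and C. Reutenauer, \emph{Duality between quasi-symmetric functions and the Solomon descent algebra}, J. Algebra 177 (1995), 967--982.

\bibitem{mmw} J. L. Martin, M. Morin and J. D. Wagner, \emph{On distinguishing trees by their chromatic symmetric functions}, J. Combin. Theory Ser. A 115 (2008), 237--253.

\bibitem{orellana} R. Orellana and G. Scott, \emph{Graphs with equal chromatic symmetric functions}, arXiv:1308.6005.

\bibitem{tomba} R. Orellana and M. Tomba, \emph{Proper implies improper for the chromatic symmetric function}, arXiv:2611.18940.

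\bibitem{penaguiao} R. Penaguiao, \emph{The kernel of chromatic quasisymmetric functions on graphs and hypergraphic polytopes}, arXiv:1803.08824.

\bibitem{pesovic} M. Pe\v{s}ovi\'c, \emph{Integer points enumerator of hypergraphic polytopes}, arXiv:1812.09770.

\bibitem{stanley} R. P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. 111 (1995), 166--194.

\end{thebibliography}

\end{document}
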